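\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[margin=3.2cm]{geometry}
\usepackage{mathtools,amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\li}{\lambda_{\mathsf{i}}}
\newcommand{\liN}{\lambda_{\mathsf{i}}^{(N)}}
\newcommand{\oi}{\omega_{\mathsf{i}}}
\newcommand{\oiN}{\omega_{\mathsf{i}}^{(N)}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Interface localisation in finite chains of resonators]
{An elementary proof of interface localisation in finite chains of resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns finite chains of subwavelength resonator dimers with a
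geometric defect at the centre. Ammari, Barandun, Davies, Hiltunen, Kosche and
Liu proved that a long enough chain of this kind has exactly one eigenfrequency
in the band gap, that its mode is localised at the defect, and that it converges
exponentially to an explicit limit. We derive all of these statements from one
recurrence with positive coefficients, using only induction and the intermediate
value theorem. The same argument gives the exact length from which the mode
exists and the optimal rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

A defect in an array of high-contrast resonators can confine a wave to a region
much smaller than its wavelength. The standard example, modelled on the
Su--Schrieffer--Heeger chain \cite{ssh}, joins a chain of dimers to its mirror
image. For infinite one-dimensional media, the modes supported by such
interfaces are well understood \cite{xiao,linzhang,thiang,coutant}.

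Here we are interested in chains of \emph{finitely many} resonators. For these,
existence, uniqueness, localisation and exponential convergence of the interface
mode were established by Ammari, Barandun, Davies, Hiltunen, Kosche and Liu
\cite[Theorem 5.5]{source}; see also the survey \cite{survey}. Their proof starts
from formulas, in terms of Chebyshev polynomials, for the characteristic
polynomials and eigenvectors of perturbed $2$-Toeplitz matrices. Existence then
comes from a determinant expansion and a passage to the limit, uniqueness from a
case analysis for a compression of the matrix, and convergence from a
pseudo-spectral estimate. Later work has widened the setting. De Bruijn and
Hiltunen \cite{debruijn} treat damped chains of any period through Coburn's lemma
and Widom's theory of block Toeplitz matrices, while Ammari, Qiu and Uhlmann
\cite{aperiodic} treat aperiodic chains. For a different model, a chain of
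spheres with one radius changed, Gong, Li and Zhang \cite{gong} find the exact
threshold at which an eigenvalue leaves the band.

We give a short proof of the whole of \cite[Theorem 5.5]{source} that needs no
determinants, special functions or spectral theory. We take as unknowns the
fluxes between neighbouring resonators, instead of the amplitudes on them. In the
band gap, the moduli of the fluxes obey a recurrence with positive coefficients,
and the eigenvalue problem becomes a scalar equation $y_m(\lambda)=1$ with $y_m$
increasing. Two explicit values of $y_m$ then give existence, uniqueness and
convergence, and positivity gives localisation. Since the length of the chain is
fixed throughout, the hypothesis that it be large is replaced by a necessary and
sufficient condition, and all constants are explicit.

Several ingredients are known. Passing to fluxes is the duality that exchanges
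masses and springs in a harmonic chain \cite{toda}; for capacitance matrices,
compare \cite[Remark 3.2]{fabry}. The function $y_m$ is a continued fraction of
the kind used for strings of beads in \cite{gk}. Its monotonicity is a finite,
discrete counterpart of the monotonicity of the surface impedance, which yields
uniqueness in infinite media \cite{xiao,thiang,coutant}. Mirror symmetry, and the
monotonicity of a different ratio, are also used in \cite{source}. Finally, Pal,
Vila, Leamy and Ruzzene \cite[Section II]{pal} computed the limiting frequency
for the equivalent spring--mass chain by transfer matrices, and reduced the
response of a finite chain to one equation at the interface. Our contribution is
the observation that, in the flux variables, positivity alone controls the finite
problem.

Section~\ref{sec:setting} describes the chain and its capacitance matrix.
Section~\ref{sec:recurrence} reduces the eigenvalue problem to the scalar
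equation. In Section~\ref{sec:main} we solve this equation and arrive at the main
result, Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} comments on the
scope of the method.

\section{One-dimensional chains of subwavelength resonators}\label{sec:setting}

Take $N$ disjoint intervals of length $\ell$ on the real line, the resonators,
and let $s_j>0$ be the distance between the $j$-th and the $(j+1)$-th. Let $v_b$
be the wave speed in the resonators and $\delta$ the ratio of their density to
that of the background. To a vector $\bm u\in\R^N$ we associate the \emph{fluxes}
\begin{equation}\label{eq:flux}
 f_0=f_N=0,\qquad f_j=\frac{u_{j+1}-u_j}{s_j}\quad(1\leq j\leq N-1).
\end{equation}
The \emph{capacitance matrix} is the symmetric tridiagonal matrix $\mathcal C$
given by
\begin{equation}\label{eq:C}
 (\mathcal C\bm u)_j=f_{j-1}-f_j\qquad(1\leq j\leq N).
\end{equation}

For a fixed chain and $\delta\to0$, the subwavelength resonances are
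$v_b\sqrt{\delta\lambda/\ell}+\mathcal O(\delta)$, where $(\lambda,\bm u)$ runs
over the eigenpairs of $\mathcal C$, and to leading order the corresponding mode
equals $u_j$ on the $j$-th resonator \cite{feppon}. As in \cite{source}, we work
at this leading order: \emph{eigenfrequency} means $v_b\sqrt{\delta\lambda/\ell}$,
\emph{mode} means $\bm u$, and band gaps are described in terms of $\lambda$. We
set $\ell=1$ to match the formula in \cite[Theorem 5.5]{source}. For other
lengths, all frequencies are divided by $\sqrt\ell$.

\subsection{The dimer chain and its defect}

Fix $0<s_1<s_2$, which is the standing assumption of \cite[Sections 4 and
5]{source}. The chain with a defect has $N=4m+1$ resonators, $m\geq1$, and its
spacings are
\[
 \underbrace{s_1,s_2,\dots,s_1,s_2}_{2m},\;
 \underbrace{s_2,s_1,\dots,s_2,s_1}_{2m}.
\]
Thus $s_{N-j}=s_j$, and the interface is at the resonator with index $2m+1$.

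\subsection{The band gap}

The infinite periodic chain of dimers has the band functions
$s_1^{-1}+s_2^{-1}\pm|s_1^{-1}+s_2^{-1}e^{\mathrm i\theta}|$, $\theta\in\R$
(see \cite{edge}). The \emph{band gap} between them is
\[
 \Gamma\coloneqq\left(\frac2{s_2},\frac2{s_1}\right).
\]
Equivalently, $\Gamma$ is the set of $\lambda$ for which both
\begin{equation}\label{eq:pq}
 p\coloneqq\lambda s_2-2\qquad\text{and}\qquad q\coloneqq2-\lambda s_1
\end{equation}
are positive.

\section{A positive recurrence for the fluxes}\label{sec:recurrence}

Define polynomials $a_k$ and $b_k$ in $\lambda$ by
\begin{equation}\label{eq:ab}
 a_0=0,\quad b_0=1,\qquad
 a_{k+1}=a_k+q\,b_k,\quad b_{k+1}=b_k+p\,a_{k+1}.
\end{equation}
Apart from $a_0$, they are all positive on $\Gamma$.

\subsection{Eigenvalues and eigenvectors}

Up to sign, these polynomials are the fluxes in the left half of the chain.

\begin{lemma}\label{lem:flux}
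A number $\lambda\in\Gamma$ is an eigenvalue of $\mathcal C$ if and only if
$a_m=b_m$. In that case it is simple, and an eigenvector is
$u_j=(f_{j-1}-f_j)/\lambda$, where
\begin{equation}\label{eq:signs}
 f_{2k}=(-1)^{k-1}a_k,\qquad f_{2k+1}=(-1)^kb_k\qquad(0\leq k\leq m)
\end{equation}
and $f_{N-j}=-f_j$ for $0\leq j\leq N$.
\end{lemma}

\begin{proof}
By \eqref{eq:C}, the equation $\mathcal C\bm u=\lambda\bm u$ reads
$\lambda u_j=f_{j-1}-f_j$. Subtracting consecutive rows gives
\begin{equation}\label{eq:dual}
 f_{j-1}+f_{j+1}=(2-\lambda s_j)f_j\quad(1\leq j\leq N-1),\qquad f_0=f_N=0.
\end{equation}
Conversely, if $f$ solves \eqref{eq:dual}, then the vector
$u_j=(f_{j-1}-f_j)/\lambda$ satisfies \eqref{eq:flux}, and hence
$\mathcal C\bm u=\lambda\bm u$. So $\ker(\mathcal C-\lambda)$ is isomorphic to the
space of solutions of \eqref{eq:dual}. A solution is determined by $f_1$, so this
space has dimension at most one.

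For $j\leq2m$, the coefficient $2-\lambda s_j$ is $q$ when $j$ is odd and $-p$
when $j$ is even. Therefore, given $f_0=0$ and $f_1=1$, the equations with
$j\leq2m$ are equivalent to \eqref{eq:signs}.

Suppose that $\lambda$ is an eigenvalue. The reflection $j\mapsto N-j$ is an
involution of the one-dimensional solution space, so it acts as $\pm1$. Hence
$|f_{2m}|=|f_{2m+1}|$, that is, $a_m=b_m$. Conversely, if $a_m=b_m$, then
\eqref{eq:signs} gives $f_{2m+1}=-f_{2m}$, so we may extend $f$ by
$f_{N-j}=-f_j$. The equations with $j>2m$ are the mirror images of those with
$j\leq2m$, so $f$ is a non-zero solution of \eqref{eq:dual}.
\end{proof}

\subsection{Monotonicity}

For $k\geq1$ and $\lambda\in\Gamma$, put $y_k\coloneqq b_k/a_k>0$. By
Lemma~\ref{lem:flux}, the eigenvalues of $\mathcal C$ in $\Gamma$ are the
solutions of $y_m(\lambda)=1$. From \eqref{eq:ab},
\begin{equation}\label{eq:y}
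 y_1=p+\frac1q,\qquad y_{k+1}=p+\frac1{q+1/y_k}.
\end{equation}

\begin{lemma}\label{lem:monotone}
The functions $y_k$ have the following properties:
\begin{enumerate}
\item[(i)] $y_k(\mu)-y_k(\lambda)\geq s_2(\mu-\lambda)$ for all $\lambda<\mu$ in
$\Gamma$;
\item[(ii)] $y_1>y_2>y_3>\cdots$ on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $p$ has slope $s_2$, and $q$ is positive and decreasing. By
induction on $k$, the fraction added to $p$ in \eqref{eq:y} is increasing in
$\lambda$, which gives (i). For (ii), note that $y_2<y_1$ and that the map
$y\mapsto p+1/(q+1/y)$ is strictly increasing for $y>0$.
\end{proof}

\section{Existence, uniqueness, localisation, and convergence of the interface
mode}\label{sec:main}

\subsection{Existence and uniqueness}

We evaluate $y_m$ at two points. The first is the lower edge of the gap. There
$p=0$, so \eqref{eq:ab} gives $b_k=1$ and $a_k=kq$, and
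\begin{equation}\label{eq:edge}
 \lim_{\lambda\downarrow2/s_2}y_m(\lambda)=\frac{s_2}{2m(s_2-s_1)}.
\end{equation}

The second is the point at which the iteration \eqref{eq:y} fixes $y=1$. This
happens when $(1+q)(1-p)=1$, that is,
\begin{equation}\label{eq:quadratic}
 (3-\lambda s_1)(3-\lambda s_2)=1.
\end{equation}
The left-hand side is a convex quadratic, which equals $3-2s_1/s_2>1$ at
$\lambda=2/s_2$ and $3-2s_2/s_1<1$ at $\lambda=2/s_1$. So $\Gamma$ contains the
smaller root of \eqref{eq:quadratic},
\begin{equation}\label{eq:li}
 \li\coloneqq\frac12\left(\frac3{s_1}+\frac3{s_2}
 -\sqrt{\frac9{s_1^2}-\frac{14}{s_1s_2}+\frac9{s_2^2}}\right).
\end{equation}
Set $r\coloneqq3-\li s_2$. At $\lambda=\li$ we have $p=1-r$ and $q=r^{-1}-1$, and
$q>0$ shows that $0<r<1$. For these values the solution of \eqref{eq:ab} is
\[
 a_k=\frac{r^{-k}-r^k}{1+r},\qquad b_k=\frac{r^{-k}+r^{k+1}}{1+r}.
\]
Indeed, the initial values are correct, and from $k$ to $k+1$ the numerators
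increase by $(r^{-1}-1)(r^{-k}+r^{k+1})$ and $(1-r)(r^{-k-1}-r^{k+1})$,
respectively. Hence
\begin{equation}\label{eq:value}
 0<y_m(\li)-1=\frac{(1+r)\,r^{2m}}{1-r^{2m}}\leq\frac{r^{2m}}{1-r}.
\end{equation}

\begin{proposition}\label{prop:existence}
The matrix $\mathcal C$ has an eigenvalue in $\Gamma$ if and only if
\begin{equation}\label{eq:threshold}
 m>\frac{s_2}{2(s_2-s_1)}.
\end{equation}
This eigenvalue, denoted by $\liN$, is then unique and simple, and $\liN<\li$.
\end{proposition}

\begin{proof}
On $\Gamma$, the function $y_m$ is continuous and strictly increasing, and
$y_m(\li)>1$. So it takes the value $1$ if and only if the limit \eqref{eq:edge}
is less than $1$, and then it does so exactly once, to the left of $\li$. Now
apply Lemma~\ref{lem:flux}.
\end{proof}

\subsection{Localisation}

Next we show that the eigenvector decays on both sides of the interface, with
constants that do not depend on $N$.

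\begin{proposition}\label{prop:decay}
Assume \eqref{eq:threshold} and let $\bm u$ be an eigenvector for $\liN$. Then
$u_{N+1-j}=u_j$ for all $j$, and
\begin{equation}\label{eq:decay}
 |u_{2m+1\pm d}|\leq\frac{r^{\lfloor d/2\rfloor}}{1-r}\,|u_{2m+1}|
 \qquad(0\leq d\leq2m).
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda=\liN$ and take $\bm u$ and $f$ as in Lemma~\ref{lem:flux}. The
symmetry of $\bm u$ follows from $f_{N-j}=-f_j$. Since $\lambda<\li$, we have
$q>r^{-1}-1$. Since $y_m=1$, Lemma~\ref{lem:monotone}(ii) gives $b_k\geq a_k$ for
$k\leq m$. So, for $0\leq k<m$, the relation $a_{k+1}=a_k+qb_k$ yields
\[
 a_k\leq\frac{a_{k+1}}{1+q}\leq r\,a_{k+1},\qquad
 b_k\leq\frac{a_{k+1}}q\leq\frac{r\,a_{k+1}}{1-r}.
\]
Together with $b_m=a_m$, this shows that $a_k$ and $b_k$ are at most
$r^{m-k}a_m/(1-r)$ for $0\leq k\leq m$. By \eqref{eq:signs},
\[
 \lambda|u_j|\leq|f_{j-1}|+|f_j|\leq2a_m\,\frac{r^{m-\lfloor j/2\rfloor}}{1-r}
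 \quad(1\leq j\leq2m+1),\qquad\lambda|u_{2m+1}|=2a_m.
\]
For $j=2m+1-d$ the exponent equals $\lfloor d/2\rfloor$, and symmetry covers the
right half of the chain.
\end{proof}

\subsection{Convergence}

The rate of convergence can now be read off from \eqref{eq:value}. We obtain the
following theorem, which contains \cite[Theorem 5.5]{source} because
\eqref{eq:threshold} holds for all large $N$.

\begin{theorem}\label{thm:main}
Let $0<s_1<s_2$. The dimer chain with a defect and $N=4m+1$ resonators has an
eigenfrequency in the band gap if and only if $m>s_2/(2(s_2-s_1))$. In that case
there is exactly one such eigenfrequency $\oiN$. It is simple, and its mode is
exponentially localised at the interface, in the sense of \eqref{eq:decay}.
Moreover, with
\[
 \oi=v_b\sqrt{\frac\delta2\left(\frac3{s_1}+\frac3{s_2}
 -\sqrt{\frac9{s_1^2}-\frac{14}{s_1s_2}+\frac9{s_2^2}}\right)},
\]
we have
\begin{equation}\label{eq:rate}
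 0<\oi-\oiN<Ae^{-BN},\qquad
 A=\frac{v_b\sqrt\delta}{s_2(1-r)\sqrt{r\li}},\quad B=\frac12\log\frac1r.
\end{equation}
Here $\li$ is given by \eqref{eq:li} and $r=3-\li s_2\in(0,1)$, so $A$ and $B$
are positive and independent of $N$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:existence} and~\ref{prop:decay} give everything except
\eqref{eq:rate}. By Lemma~\ref{lem:monotone}(i), $y_m(\liN)=1$ and
\eqref{eq:value},
\[
 0<s_2\bigl(\li-\liN\bigr)\leq y_m(\li)-1\leq\frac{r^{2m}}{1-r}.
\]
Since $2m=(N-1)/2$, it follows that
\[
 0<\oi-\oiN=v_b\sqrt\delta\,\frac{\li-\liN}{\sqrt{\li}+\sqrt{\liN}}
 <\frac{v_b\sqrt\delta\;r^{2m}}{s_2(1-r)\sqrt{\li}}=Ae^{-BN}.\qedhere
\]
\end{proof}

\begin{remark}
The exponent $B$ cannot be increased. On $[\liN,\li]$ we have $q\geq r^{-1}-1$
and, by Lemma~\ref{lem:monotone}, $y_k\geq1$ and $y_k'>0$ for $k\leq m$. Put
$K=s_2+s_1r^2/(1-r)^2$. Differentiating \eqref{eq:y} gives
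\[
 y_1'=s_2+\frac{s_1}{q^2}\leq K,\qquad
 y_{k+1}'=s_2+\frac{s_1y_k^2+y_k'}{(1+qy_k)^2}\leq K+r^2y_k'\quad(1\leq k<m).
\]
Thus $y_m'\leq K/(1-r^2)$ on this interval. As $y_m(\li)-1\geq r^{2m}$ by
\eqref{eq:value}, we get $\li-\liN\geq(1-r^2)r^{2m}/K$. So $\oi-\oiN$ is also
bounded below by a positive constant times $e^{-BN}$.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

The proof rests on the fact that the band gap is exactly the set on which both
coefficients of \eqref{eq:ab} are positive. There the ratio $y_m$ has no poles,
and so it is monotone across the whole gap. Its value at the lower edge fixes the
length from which the interface mode exists, and its value at $\li$ fixes the
rate of convergence. For example, if $s_1=1$ and $s_2=2$, the mode exists
precisely when $N\geq9$, and $r=(\sqrt{17}-3)/2$.

We have used both the mirror symmetry of the chain and the fact that only
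neighbouring resonators interact. Chains of three-dimensional resonators have
long-range interactions, so their fluxes satisfy no three-term recurrence. It
would be interesting to know whether some form of positivity survives in that
setting.

\begin{thebibliography}{99}

\bibitem{edge}
H.~Ammari, S.~Barandun, J.~Cao and F.~Feppon,
\emph{Edge modes in subwavelength resonators in one dimension},
arXiv:2301.06747 (2023).

\bibitem{source}
H.~Ammari, S.~Barandun, B.~Davies, E.~O.~Hiltunen, T.~Kosche and P.~Liu,
\emph{Exponentially localised interface eigenmodes in finite chains of
resonators}, arXiv:2312.09667 (2023).

\bibitem{survey}
H.~Ammari, S.~Barandun and P.~Liu,
\emph{Applications of Chebyshev polynomials and Toeplitz theory to topological
metamaterials}, arXiv:2409.18144 (2024).

\bibitem{fabry}
H.~Ammari, B.~Li, P.~Liu and Y.~Shao,
\emph{Frequency-dependent capacitance matrix formulation for Fabry--P\'erot
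resonances. Part I: One-dimensional finite systems}, arXiv:2604.01159 (2026).

\bibitem{aperiodic}
H.~Ammari, J.~Qiu and A.~Uhlmann,
\emph{Topological interface modes in aperiodic subwavelength resonator chains},
arXiv:2511.18363 (2025).

\bibitem{debruijn}
Y.~de~Bruijn and E.~O.~Hiltunen,
\emph{Topologically protected interface modes in multi-band damped lattice
models}, arXiv:2604.20818 (2026).

\bibitem{coutant}
A.~Coutant and B.~Lombard,
\emph{Surface impedance and topologically protected interface modes in
one-dimensional phononic crystals}, arXiv:2307.11402 (2023).

\bibitem{feppon}
F.~Feppon, Z.~Cheng and H.~Ammari,
\emph{Subwavelength resonances in one-dimensional high-contrast acoustic media},
SIAM J. Appl. Math. \textbf{83} (2023), 625--665.

\bibitem{gk}
F.~R.~Gantmacher and M.~G.~Krein,
\emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical
Systems}, revised edition, AMS Chelsea, 2002.

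\bibitem{gong}
Y.~Gong, H.~Li and J.~Zhang,
\emph{Subwavelength resonances and localization in finite resonator chains with a
size defect}, arXiv:2611.19990 (2026).

\bibitem{linzhang}
J.~Lin and H.~Zhang,
\emph{Mathematical theory for topological photonic materials in one dimension},
arXiv:2101.05966 (2021).

\bibitem{pal}
R.~K.~Pal, J.~Vila, M.~Leamy and M.~Ruzzene,
\emph{Amplitude-dependent topological edge states in nonlinear phononic
lattices}, arXiv:1705.01118 (2017).

\bibitem{ssh}
W.~P.~Su, J.~R.~Schrieffer and A.~J.~Heeger,
\emph{Solitons in polyacetylene},
Phys. Rev. Lett. \textbf{42} (1979), 1698--1701.

\bibitem{thiang}
G.~C.~Thiang and H.~Zhang,
\emph{Bulk-interface correspondences for one dimensional topological materials
with inversion symmetry}, arXiv:2209.03111 (2022).

\bibitem{toda}
M.~Toda, \emph{Theory of Nonlinear Lattices}, second edition, Springer, 1989.

\bibitem{xiao}
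M.~Xiao, Z.~Q.~Zhang and C.~T.~Chan,
\emph{Surface impedance and bulk band geometric phases in one-dimensional
systems}, arXiv:1401.1309 (2014).

\end{thebibliography}

\end{document}
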